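\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The sharp critical Lieb--Thirring bound in one dimension from Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Hundertmark, Lieb and Thomas that $L_{1/2,1}=1/2$, including measure potentials and the case of equality. The bound follows from Bessel's inequality for a single random orthonormal family.
\end{abstract}

\section{Introduction}

The Lieb--Thirring inequalities \cite{LT75,LT76}, devised for a proof of the stability of matter, estimate the bound state energies of $-\Delta+V$ on $L^2(\R^d)$ by an integral of the potential. With $-E_1\le -E_2\le\dots<0$ denoting the negative eigenvalues and $V_-:=\max(-V,0)$, they read
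\begin{equation}\label{LT}
 \sum_j E_j^\gamma\le L_{\gamma,d}\int V_-(x)^{\gamma+d/2}\,dx .
\end{equation}
The best constant $L_{\gamma,d}$ is finite for $\gamma>\max(0,1-d/2)$ \cite{LT76}, for $\gamma=0$, $d\ge3$ \cite{Cwikel,Lieb,Rozenblum}, and, as Weidl \cite{Weidl} showed, for $\gamma=1/2$, $d=1$.

The last case is our subject. Here the integral in \eqref{LT} is a total mass, and measures are admissible potentials. The point interaction $-c\delta$ has the eigenvalue $-c^2/4$, which suggests $L_{1/2,1}=1/2$. Hundertmark, Lieb and Thomas \cite{HLT} proved this and showed that point interactions are the only optimizers.

Their proof uses the Birman--Schwinger principle \cite{Birman,Schwinger} to identify $2\sqrt{E_j}$ with the $j$th eigenvalue of the integral operator with kernel
\begin{equation}\label{kernel}
 V_-(x)^{1/2}\,\e^{-\mu|x-y|}\,V_-(y)^{1/2}
\end{equation}
at $\mu=\sqrt{E_j}$. The difficulty is that each $j$ comes with its own operator. They overcome it by a monotonicity lemma, which says that the sum of the $n$ largest eigenvalues of \eqref{kernel} decreases in $\mu$, and by an induction over these partial sums. Measures are then reached by smoothing and norm resolvent convergence.

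The simplest earlier proof that we know is that of Hundertmark, Laptev and Weidl \cite[Section 3]{HLW}, to which Thomas also contributed. It keeps this scheme, but obtains the monotonicity lemma from Ky Fan's inequality and the fact that the Cauchy distributions form a convolution semigroup. Versions of the same lemma underlie the bounds for Jacobi matrices in \cite{HS,LLS}, and hence also the derivation of the continuum bound from them in \cite{Schimmer}.

The proof below does without the monotonicity lemma. Put $d\nu=V_-\,dx$ and work in $L^2(\nu)$. By the Schwarz inequality, any unit vector $f_j$ in the span of the first $j$ eigenfunctions has mean square overlap at least $2\sqrt{E_j}$ with a plane wave $\e^{iX_jx}$ whose momentum is Cauchy distributed with width $\sqrt{E_j}$. We realize the momenta as tail sums of independent variables and choose the $f_j$ in turn so that the functions $\e^{-iX_jx}f_j$ are orthonormal. Orthogonality involves only \emph{differences} of momenta, and for this reason $f_j$ is independent of $X_j$. The expectation of Bessel's inequality for the constant function $1$ is then the theorem.

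No eigenvalue or trace of an auxiliary operator occurs in this argument, so Ky Fan's inequality and the induction over partial sums are not needed either. Measures are covered directly, without approximation.

Several ingredients are borrowed. The form $Q_\mu$ below corresponds to the kernel \eqref{kernel} of \cite{HLT}, and Theorem~\ref{domination} is the easy half of the Birman--Schwinger principle. The use of Cauchy averages of plane waves and of their semigroup property is due to \cite{HLW}. Strictness is obtained from the gap $E_1>E_2$, as in \cite{HLT}. Bessel's inequality is a familiar tool in direct proofs of Lieb--Thirring bounds; see \cite{Nam}. What we believe to be new is the random orthogonalization that proves Lemma~\ref{bessel}. The inequality of that lemma could also be deduced from the monotonicity lemma; the simplification lies in proving it directly.

Let us also record the present state of the one-dimensional problem. The constants for $\gamma\ge3/2$ are the semiclassical ones \cite{LT76,AL}. The values conjectured by Lieb and Thirring in the intermediate range were obtained in 2026, by Read and Schulz \cite{RS} for $\gamma=1$ and in the preprint \cite{OpenAI} for all $1/2<\gamma<3/2$. The latter also takes its $j$th trial function from the span of the first $j$ eigenfunctions, but finds it by a topological continuation argument. None of these results is used here.

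\section{Proof of the sharp bound}

Our aim is the following result of \cite{HLT}.

\begin{theorem}\label{main}
Let $V\in L^1_{\mathrm{loc}}(\R)$ be real, with $V_-\in L^1(\R)$. The negative eigenvalues $-E_j$ of $-\partial_x^2+V$ satisfy
\begin{equation}\label{sharp}
 \sum_j\sqrt{E_j}\le\frac12\int V_-(x)\,dx .
\end{equation}
The constant $1/2$ cannot be lowered, and the inequality is strict unless $V_-=0$ almost everywhere.
\end{theorem}

This section contains the proof of \eqref{sharp} and of the optimality of the constant. Strictness is part of the discussion of equality in Section~\ref{measures}. Replacing $V$ by $-V_-$ can only increase each $E_j$, by the min-max principle, so we consider $H=-\partial_x^2-\nu$ with $d\nu=V_-\,dx$.

In fact, from now on $\nu$ may be any finite non-negative Borel measure on $\R$. As usual, functions in $H^1(\R)$ are taken to be continuous, and $H$ is defined by the closed, semibounded form
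\[
 \int|f'|^2\,dx-\int|f|^2\,d\nu,\qquad f\in H^1(\R).
\]
Its negative spectrum is discrete. We write $\kappa_j:=\sqrt{E_j}$, counting multiplicity, and let $W_j$ be the complex span of the first $j$ eigenfunctions. The scalar product $\langle f,g\rangle=\int\bar fg\,d\nu$ and the norm $\|\cdot\|$ are always those of $L^2(\nu)$. Since $H\le-\kappa_j^2$ on $W_j$,
\begin{equation}\label{form}
 \int\bigl(|f'|^2+\kappa_j^2|f|^2\bigr)\,dx\le\|f\|^2
 \qquad\text{for } f\in W_j .
\end{equation}
In particular $W_j$ still has dimension $j$ as a subspace of $L^2(\nu)$.

A random variable $X$ is \emph{Cauchy of width} $\mu>0$ if it has the density $\mu/(\pi(p^2+\mu^2))$; width $0$ means $X=0$. Its characteristic function is $\E\,\e^{iXx}=\e^{-\mu|x|}$. This gives two facts:
\begin{itemize}
\item[(i)] A sum of independent Cauchy variables is Cauchy, and the widths add.
\item[(ii)] If $X$ is Cauchy of width $\mu\ge0$ and $f\in L^2(\nu)$, then
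\begin{equation}\label{Q}
 Q_\mu(f):=\E\,|\langle \e^{iXx},f\rangle|^2
 =\iint\e^{-\mu|x-y|}\,\overline{f(x)}f(y)\,d\nu(x)\,d\nu(y).
\end{equation}
\end{itemize}

\begin{theorem}[Domination by $Q_\mu$]\label{domination}
If $f\in W_j$ and $\|f\|=1$, then $2\kappa_j\le Q_{\kappa_j}(f)$.
\end{theorem}

\begin{proof}
As $f\in H^1(\R)$, its Fourier transform is integrable, and we have $f(x)=\int\hat f(p)\,\e^{ipx}\,dp/2\pi$ for every $x$. Hence
\[
 1=\langle f,f\rangle=\int\overline{\hat f(p)}\,\langle\e^{ipx},f\rangle\,\frac{dp}{2\pi},
\]
and the Schwarz inequality gives
\[
 1\le\int(p^2+\kappa_j^2)\,|\hat f(p)|^2\,\frac{dp}{2\pi}\;
 \int\frac{|\langle\e^{ipx},f\rangle|^2}{p^2+\kappa_j^2}\,\frac{dp}{2\pi}.
\]
The first factor is at most $1$ by \eqref{form}. The second is $Q_{\kappa_j}(f)/(2\kappa_j)$.
\end{proof}

To add up these bounds we use the inequality
\begin{equation}\label{key}
 \sum_{j=1}^n\ \inf_{f\in W_j,\ \|f\|=1}Q_{\mu_j}(f)\le\nu(\R)
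 \qquad\text{for }\mu_1\ge\dots\ge\mu_n\ge0,
\end{equation}
which is Lemma~\ref{bessel} below. We first draw the conclusion.

\begin{corollary}[Sharp constant]\label{constant}
We have $2\sum_j\kappa_j\le\nu(\R)$. The factor $2$ cannot be increased, even if $\nu$ is required to have a density.
\end{corollary}

\begin{proof}
Take $\mu_j=\kappa_j$ in \eqref{key}. By Theorem~\ref{domination}, every partial sum $2\sum_{j\le n}\kappa_j$ is at most $\nu(\R)$.

For $d\nu=\varepsilon^{-1}\mathbf 1_{[-\varepsilon,\varepsilon]}\,dx$ we have $\nu(\R)=2$, and the trial function $\e^{-|x|}$ gives $\kappa_1^2\ge2\e^{-2\varepsilon}-1$. This lower bound tends to $1$ as $\varepsilon\to0$.
\end{proof}

\begin{lemma}[Random orthogonalization]\label{bessel}
Inequality \eqref{key} holds for arbitrary subspaces $W_1,\dots,W_n$ of $L^2(\nu)$ with $\dim W_j=j$.
\end{lemma}

\begin{proof}
Put $\mu_{n+1}:=0$ and let $Y_1,\dots,Y_n$ be independent, with $Y_j$ Cauchy of width $\mu_j-\mu_{j+1}$. By (i),
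\[
 X_j:=Y_j+\dots+Y_n
\]
is Cauchy of width $\mu_j$. For $j=1,\dots,n$ in turn, choose a unit vector $f_j\in W_j$, depending only on $Y_1,\dots,Y_{j-1}$, such that
\begin{equation}\label{orth}
 \bigl\langle f_k,\ \e^{i(Y_k+\dots+Y_{j-1})x}f_j\bigr\rangle=0
 \qquad\text{for all }k<j .
\end{equation}
This is possible because \eqref{orth} consists of $j-1$ homogeneous linear equations on a space of dimension $j$, and their coefficients involve only $Y_1,\dots,Y_{j-1}$.\footnote{For a measurable choice, fix an orthonormal basis of $W_j$, project it onto the solution space of \eqref{orth}, and normalize the first non-zero vector so obtained. By induction the matrix $B$ of the system is a Borel function of $Y_1,\dots,Y_{j-1}$, and hence so is the projection $\lim_{m\to\infty}(1+mB^*B)^{-1}$.}

Since $Y_k+\dots+Y_{j-1}=X_k-X_j$, the functions $\e^{-iX_jx}f_j$ are orthonormal. Bessel's inequality for the constant function $1$ yields
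\begin{equation}\label{B}
 \sum_{j=1}^n|\langle\e^{iX_jx},f_j\rangle|^2
 =\sum_{j=1}^n|\langle1,\e^{-iX_jx}f_j\rangle|^2\le\|1\|^2=\nu(\R).
\end{equation}
Now $f_j$ is a function of $Y_1,\dots,Y_{j-1}$ and $X_j$ is a function of $Y_j,\dots,Y_n$, so the two are independent. Averaging over $X_j$ first, we find that the $j$th term in \eqref{B} has expectation $\E\,Q_{\mu_j}(f_j)$. This is at least the $j$th infimum in \eqref{key}.
\end{proof}

\section{Measures as potentials and the case of equality}\label{measures}

Since $\nu$ was an arbitrary finite measure, the bound for measures has already been proved. It remains to find the optimizers. The following statement, also due to \cite{HLT}, completes the proof of Theorem~\ref{main}, because a non-zero measure with a density is not a point mass.

\begin{theorem}\label{equality}
Let $\nu\neq0$ be a finite non-negative Borel measure on $\R$. The negative eigenvalues $-E_j$ of $-\partial_x^2-\nu$ satisfy
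\[
 \sum_j\sqrt{E_j}\le\frac12\,\nu(\R),
\]
and equality holds exactly when $\nu=c\delta_a$ for some $c>0$ and $a\in\R$.
\end{theorem}

\begin{proof}
The inequality is Corollary~\ref{constant}. For $\kappa>0$ and $\phi(x)=\e^{-\kappa|x-a|}$, integration by parts gives
\begin{equation}\label{green}
 \int(\phi'g'+\kappa^2\phi g)\,dx=2\kappa\,g(a),\qquad g\in H^1(\R).
\end{equation}
If $\nu=c\delta_a$, then \eqref{green} with $\kappa=c/2$ says that $\phi$ is an eigenfunction with eigenvalue $-c^2/4$. So equality holds.

Conversely, assume equality. Then $H$ has a negative eigenvalue. We recall why the ground state is unique and positive. If $u$ is a real ground state, then so is $|u|$, which has the same Rayleigh quotient. Testing the equation for $|u|$ with $\phi$ and using \eqref{green} with $\kappa=\kappa_1$, we get
\[
 2\kappa_1|u(a)|=\int\e^{-\kappa_1|x-a|}\,|u(x)|\,d\nu(x)
 \qquad\text{for all }a\in\R .
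\]
The right side vanishes either for all $a$ or for none, so $u$ has no zero. Two linearly independent real ground states would have a non-trivial combination with a zero. Therefore $\kappa_1>\kappa_2$, where we set $\kappa_2:=0$ if there is only one eigenvalue, and $W_1$ is spanned by a function $u>0$ with $\|u\|=1$.

Now apply \eqref{key} with $\mu_1=\kappa_2$ and with $\mu_j=\kappa_j$ for $j\ge2$. Together with Theorem~\ref{domination} this gives $Q_{\kappa_2}(u)+2\sum_{j\ge2}\kappa_j\le\nu(\R)$. Since also $2\kappa_1\le Q_{\kappa_1}(u)$, formula \eqref{Q} shows that
\[
 \nu(\R)-2\sum_j\kappa_j\ \ge\
 \iint\bigl(\e^{-\kappa_2|x-y|}-\e^{-\kappa_1|x-y|}\bigr)\,u(x)u(y)\,d\nu(x)\,d\nu(y).
\]
The left side is zero by assumption. The integrand vanishes for $x=y$ and is strictly positive for $x\ne y$. Hence $\nu\otimes\nu$ is concentrated on the diagonal, and the support of $\nu$ is a single point.
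\end{proof}

\end{document}
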